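\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\def\F{\mathcal{F}}
\def\P{\mathcal{P}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\add{\operatorname{add}}
\def\supp{\operatorname{supp}}
\def\coker{\operatorname{coker}}
\def\mk{\rightsquigarrow}

\begin{document}

\title{Hom-free Sets and Deformations of Maximal Green Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal green sequences of an acyclic quiver up to deformation across the squares and pentagons of its exchange graph. Hermes and Igusa conjectured that any two such sequences can be deformed into each other, and proved this for tame quivers. We show that the conjecture is false. There is an acyclic quiver with $22$ vertices which has a maximal green sequence of length $238$ that cannot be deformed into a shortest one, and the number of deformation classes can grow factorially with the number of vertices. The sequences are built from Hom-free sets of modules by computing their two-sided perpendicular categories. As a consequence, a conjecture of Gorsky and Williams on partial orders on maximal green sequences fails for hereditary algebras.
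\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a finite acyclic quiver with $n$ vertices and let $K$ be an algebraically closed field. Maximal green sequences of $Q$ were introduced by Keller \cite{Keller}. They are the directed paths from the source to the sink of the oriented exchange graph of $Q$, or equivalently the finite maximal chains of torsion classes of $KQ$-modules. The shortest ones have length $n$, and are obtained by listing the simple modules in an order compatible with the arrows.

The finite two-dimensional faces of the exchange graph are squares and pentagons. If a maximal green sequence runs along one side of such a polygon, it can be pushed across to the other side, and its length changes by at most one. Two sequences related by a succession of these moves are called \textit{polygonally equivalent}. This paper is concerned with the following statement.

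\begin{conj}[Hermes--Igusa \cite{HI}]\label{conj}
Any two maximal green sequences of an acyclic quiver are polygonally equivalent.
\end{conj}

It was put forward as a strengthening of the No Gap Conjecture of Br\"ustle, Dupont and P\'erotin \cite{BDP}, which says that the lengths of the maximal green sequences form an interval. For Dynkin quivers it follows from a general property of finite polygonal lattices (cf.\ \cite{Reading, GM}), and Hermes and Igusa proved it for all tame acyclic quivers. As far as we know, the wild case has remained open.

Later, Gorsky and Williams \cite{GW} defined three partial orders on maximal green sequences modulo squares, for an arbitrary finite-dimensional algebra. They conjectured that these orders coincide, as a refinement of the No Gap Conjecture, and proved this for Nakayama algebras.

Our main result answers both questions in the negative.

\begin{thm}\label{main}
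For each $r\geq 4$ there is a connected acyclic quiver $Q_r$ with $r+18$ vertices, and there are $r!$ maximal green sequences of $Q_r$ of length $4r+222$, such that:
\begin{enumerate}
\item no two of these sequences are polygonally equivalent;
\item none of them is polygonally equivalent to a sequence of length less than $3r+58$, and in particular none is equivalent to a shortest sequence.
\end{enumerate}
Hence Conjecture \ref{conj} is false. Moreover, the deformation order and the summand order of \cite{GW} are different for the algebra $KQ_r$.
\end{thm}

The theorem does not decide the numerical No Gap Conjecture. It shows that this conjecture cannot be proved for wild quivers by polygonal deformations alone.

The construction resembles one of Coelho Sim\~oes \cite{CS}. In that paper a Hom-configuration of Dynkin type consists of a Hom-free set of modules together with the shifted simple objects of its perpendicular category. The main tool there is that the objects orthogonal on both sides to part of a configuration are governed by a smaller quiver, and that a simple projective module is removed by deleting a vertex. We work with certain wild quivers. We write down two orthogonal Hom-free sets, the \textit{hooks} and the \textit{cohooks}, and bring in one member or take out one member at a time. At each step the two-sided perpendicular category of the remaining members lives on a small tree, although the quiver has many cycles. The trees can then be assembled into a maximal green sequence.

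In \cite{CS} the reduction is used to prove that a mutation graph is connected. Our construction produces sequences that are trapped. A brick with self-extensions is never a term of a maximal green sequence, so each sequence has to break it up in some way. Keeping track of how this happens for the null root is an idea already present in the tame case \cite{HI, AI}. We arrange several such bricks in a cycle, so that the way in which each one is broken up prevents any change for its neighbours.

We introduce hooks and compute their perpendicular categories in Section \ref{sectool}, and we use them to build maximal green sequences in Section \ref{secschedules}. The quivers $Q_r$ are defined in Section \ref{secquivers}. Section \ref{secdeform} deals with deformations and contains the proof of Theorem \ref{main}.

\section{Perpendicular categories for hooks -- Main tool}\label{sectool}

Modules are finite-dimensional representations, so an arrow $\alpha\colon u\to v$ acts by a linear map $M_\alpha\colon M_u\to M_v$. We write $S_v$ for the simple module at $v$ and $\supp M$ for the set of vertices at which $M$ is nonzero. A \textit{brick} is a module with endomorphism ring $K$, and $M$ is \textit{rigid} if $\Ext^1(M,M)=0$.

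The \textit{thin module} on a set $Z$ of vertices has the space $K$ at each vertex of $Z$, the zero space elsewhere, and the identity on each arrow between vertices of $Z$. Suppose that the full subquiver on $Z$ is connected. Then this module is a brick, and the Euler form shows that it is rigid if and only if the subquiver is a tree. Its submodules correspond to the subsets of $Z$ which are closed under arrows inside $Z$.

\begin{definition}
A \textit{marked quiver} is a connected quiver $\Gamma$ with at least two vertices and no multiple arrows, in which every vertex is a source or a sink, together with a second orientation $\mk$ of its underlying graph. If $v\mk w$, we call $v$ a \textit{parent} of $w$ and $w$ a \textit{child} of $v$.

Let $H_v$ be the thin module on $v$ and its children. We call it a \textit{hook} if $v$ is a source and a \textit{cohook} if $v$ is a sink. We put
\[
(G_v,C_v)=\begin{cases}(H_v,S_v) & \text{if $v$ is a source,}\\ (S_v,H_v) & \text{if $v$ is a sink.}\end{cases}
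\]
\end{definition}

Modules are always taken with respect to the arrows of $\Gamma$, and not with respect to $\mk$. A hook $H_v$ has top $S_v$, and a cohook $H_v$ has socle $S_v$. Each of the two families is Hom-free, meaning that there are no nonzero maps between distinct members.

\begin{lemma}\label{homs}
Let $M$ be a $K\Gamma$-module.
\begin{enumerate}
\item If $v$ is a source, then
\[
\Hom(G_v,M)\simeq\ker\Big(M_v\to\bigoplus_{b\mk v}M_b\Big),\qquad \Hom(M,C_v)\simeq M_v^*.
\]
\item If $v$ is a sink, then
\[
\Hom(G_v,M)\simeq M_v,\qquad \Hom(M,C_v)\simeq\coker\Big(\bigoplus_{u\mk v}M_u\to M_v\Big)^*.
\]
\item We have $\Hom(G_v,C_w)=0$ whenever $v\neq w$.
\item Let $v\in\supp M$. If $\Hom(G_v,M)=0$ then $v$ is a source, and if $\Hom(M,C_v)=0$ then $v$ is a sink. In both cases $v$ has a parent in $\supp M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a source. A map $H_v\to M$ is determined by the image in $M_v$ of a generator of $H_v$. The only condition on this vector is that it be killed by the arrows from $v$ to vertices outside $\supp H_v$, and these vertices are the parents of $v$. The second formula in (1) holds because $S_v$ is injective. Part (2) is dual, and (4) follows from (1) and (2).

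For (3), note that $\Hom(G_v,C_w)$ embeds in $(C_w)_v$. For $v\ne w$ this space is zero unless $w$ is a sink and $w\mk v$. In that case $v$ is a source and $(C_w)_v\to(C_w)_w$ is injective, so (1) applies.
\end{proof}

\begin{definition}\label{schedule}
A \textit{schedule} is a total order $\prec$ on the vertices of $\Gamma$. For a vertex $w$, let
\[
A(w)=\{w\}\cup\{\text{sources } u\prec w\}\cup\{\text{sinks } b\succ w\}.
\]
Let $D(w)$ be the full subquiver on the vertices which can be reached from $w$ by a $\mk$-path inside $A(w)$, including $w$ itself. The schedule is \textit{admissible} if, for every $w$, the set $A(w)$ contains no oriented $\mk$-cycle and $D(w)$ is a tree.
\end{definition}

To each vertex $w$ we attach the two-sided perpendicular category
\[
\P(w)=\{M\mid \Hom(G_v,M)=0 \text{ for } v\prec w,\ \Hom(M,C_v)=0 \text{ for } v\succ w\}.
\]
If $D$ is any quiver whose underlying graph is a tree, with a chosen root $w$, let $\R(D,w)$ be the category of representations of $D$ in which every arrow pointing towards the root is injective and every arrow pointing away from the root is surjective.

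The next result resembles the reduction in \cite[Section 2]{CS}.

\begin{prop}\label{reduction}
If the schedule is admissible, then $\P(w)=\R(D(w),w)$ for every vertex $w$.
\end{prop}

\begin{proof}
Let $M\in\P(w)$. By \ref{homs}(4), the support of $M$ lies in $A(w)$, and every vertex of the support other than $w$ has a parent in the support. Since $A(w)$ has no oriented $\mk$-cycle, passing repeatedly to such a parent leads to $w$. Hence $M$ is supported on $D(w)$.

Now let $M$ be any module supported on $D(w)$. The condition defining $\P(w)$ at a vertex outside $D(w)$ holds automatically, by \ref{homs}(1) and (2). As $D(w)$ is a tree all of whose vertices are reachable from $w$, a vertex $v\neq w$ of $D(w)$ has exactly one parent $p$ in $D(w)$, namely its neighbour in the direction of $w$. If $v$ is a source then $v\prec w$, and the condition at $v$ says that $M_v\to M_p$ is injective. If $v$ is a sink then $v\succ w$, and the condition says that $M_p\to M_v$ is surjective.
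\end{proof}

The category $\R(D,w)$ may contain infinitely many indecomposables. Nevertheless, it is filtered by finitely many bricks.

\begin{lemma}\label{tree}
The thin modules on the subtrees of $D$ containing $w$ belong to $\R(D,w)$. They can be listed as $B_1,\ldots,B_m$ in such a way that $\Hom(B_i,B_j)=0$ for $i<j$, and every $M\in\R(D,w)$ has a filtration $0=M^0\subseteq\cdots\subseteq M^m=M$ with $M^i/M^{i-1}\in\add B_i$.
\end{lemma}

\begin{proof}
The first assertion is clear. Write $\R=\R(D,w)$. We begin with two observations, both obtained by moving outwards from the root.

First, a morphism $f\colon M\to N$ in $\R$ with $f_w=0$ is zero. Indeed, let $p$ be the neighbour of a vertex $x$ in the direction of the root, and assume $f_p=0$. For an arrow $\alpha\colon x\to p$ we have $N_\alpha f_x=0$ with $N_\alpha$ injective. For an arrow $\alpha\colon p\to x$ we have $f_xM_\alpha=0$ with $M_\alpha$ surjective. In both cases $f_x=0$.

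Second, for $M\in\R$, any subspace $X\subseteq M_w$ extends to a submodule $M(X)$. We take preimages along the arrows pointing towards the root and images along the other arrows. Both $M(X)$ and $M/M(X)$ lie in $\R$.

We now use induction on the number of arrows. If there are none, then $\R=\add S_w$. Otherwise choose an arrow $e$ joining $w$ to a vertex $x$. Let $\R'$ consist of those $M\in\R$ for which $M_e$ is bijective, and let $\R''$ consist of those with $M_x=0$. Contracting $e$ identifies $\R'$ with the category attached to a smaller rooted tree. A module in $\R''$ vanishes on the whole branch through $x$, so $\R''$ is the category attached to the tree obtained by deleting that branch. By induction each of $\R'$ and $\R''$ has a list as in the statement. These two lists correspond to the subtrees which do and do not contain $x$.

Suppose $e\colon x\to w$. For $M\in\R$ take $X=\operatorname{im}M_e$. Then $M(X)\in\R'$ and $M/M(X)\in\R''$. A map from $\R'$ to $\R''$ vanishes at $w$, by commutativity along $e$, and is therefore zero. So the list for $\R'$ followed by the list for $\R''$ has the required properties.

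Suppose $e\colon w\to x$. Take $X=\ker M_e$. Then $M(X)\in\R''$ and $M/M(X)\in\R'$, and in the same way there are no nonzero maps from $\R''$ to $\R'$. In this case we put the list for $\R''$ first.
\end{proof}

\section{Schedules vs maximal green sequences}\label{secschedules}

We use the description of maximal green sequences as finite Harder--Narasimhan systems. For acyclic quivers it is equivalent to the definition by quiver mutation, by a theorem of Igusa \cite{Igusa}. The dimension vectors of the terms are the $c$-vectors at which the mutations take place.

\begin{definition}\label{mgs}
A \textit{maximal green sequence} of an acyclic quiver $Q$ is a sequence $\gamma=(B_1,\ldots,B_m)$ of rigid bricks such that $\Hom(B_i,B_j)=0$ for $i<j$, and such that every module $M$ has a filtration $0=M^0\subseteq\cdots\subseteq M^m=M$ with $M^i/M^{i-1}\in\add B_i$.
\end{definition}

Let $\T_i$ and $\F_i$ be the extension closures of $B_1,\ldots,B_i$ and of $B_{i+1},\ldots,B_m$, respectively. Then $(\T_i,\F_i)$ is a torsion pair, and $M^i$ is the torsion submodule of $M$ for this pair. In particular the filtration is unique.

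A \textit{$\gamma$-cut} of $M$ is a submodule of the form $M^i$ which is different from $0$ and $M$. Thus a nonzero proper submodule $N$ is a $\gamma$-cut if and only if $N\in\T_i$ and $M/N\in\F_i$ for some $i$. The $\gamma$-cuts of $M$ are totally ordered by inclusion. An indecomposable module has no $\gamma$-cut if and only if it is a term of $\gamma$.

Every simple module is therefore a term of $\gamma$. We write $v<_\gamma w$ if $S_v$ comes before $S_w$. This holds whenever $S_v\in\T_i$ and $S_w\in\F_i$ for some $i$.

Part (1) of the following lemma is a simple form of the target before source theorem of \cite{BHIT}.

\begin{lemma}\label{arrows}
Let $\gamma$ be a maximal green sequence, and let $u\to v$ be an arrow.
\begin{enumerate}
\item If there are at least two arrows from $u$ to $v$, then $v<_\gamma u$.
\item If $u<_\gamma v$, then the thin module on $\{u,v\}$ is a term of $\gamma$.
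\end{enumerate}
\end{lemma}

\begin{proof}
The only nonzero proper submodule of the thin module on $\{u,v\}$ is $S_v$, with quotient $S_u$. If it is a $\gamma$-cut then $v<_\gamma u$, and otherwise the thin module is a term of $\gamma$. In case (1) the thin module is not rigid, so it cannot be a term.
\end{proof}

Let $\Gamma$ be a marked quiver with an admissible schedule $v_1\prec\cdots\prec v_n$. By the \textit{block} of a vertex $w$ we mean a list given by \ref{tree} for the rooted tree $(D(w),w)$.

\begin{thm}\label{existence}
The concatenation $\gamma$ of the blocks of $v_1,\ldots,v_n$ is a maximal green sequence of $\Gamma$. If $(\T,\F)$ is the torsion pair of $\gamma$ at the end of the block of $w$, then $G_v\in\T$ for $v\preceq w$ and $C_v\in\F$ for $v\succ w$.
\end{thm}

\begin{proof}
Let $\U_k$ be the smallest torsion class containing $G_{v_1},\ldots,G_{v_k}$. The corresponding torsion-free class is
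\[
\V_k=\{M\mid \Hom(G_{v_j},M)=0\text{ for } j\le k\}.
\]
We have $\U_0=0$. Since $S_v$ is a quotient of $G_v$, the class $\U_n$ contains every module. We claim that for $k\geq1$
\begin{equation}\label{torsion}
\U_k=\{M\mid\Hom(M,C_{v_j})=0\text{ for } j>k\}.
\end{equation}
The right hand side is a torsion class, and it contains $\U_k$ by \ref{homs}(3). Let $M$ belong to it, and let $\overline M$ be the largest quotient of $M$ in $\V_k$. Then $\overline M$ satisfies $\Hom(G_{v_j},\overline M)=0$ for $j\le k$ and $\Hom(\overline M,C_{v_j})=0$ for $j>k$. By \ref{homs}(4), its support lies in $A(v_k)$, and every vertex of the support has a parent in the support. As $A(v_k)$ has no oriented $\mk$-cycle, $\overline M=0$. This proves \eqref{torsion}.

It follows from \eqref{torsion} and \ref{reduction} that
\[
\V_{k-1}\cap\U_k=\P(v_k)=\R(D(v_k),v_k).
\]
The torsion submodules of a module with respect to $\U_0\subseteq\cdots\subseteq\U_n$ form a filtration whose $k$-th factor lies in this category, and we refine it using \ref{tree}. There are no nonzero maps from the $k$-th block to a later block, because the former lies in $\U_k$ and the latter in $\V_k$. All the terms are thin modules on trees, so they are rigid bricks. Hence $\gamma$ is a maximal green sequence.

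The torsion pair at the end of the $k$-th block is $(\U_k,\V_k)$, so the last assertion follows from \ref{homs}(3).
\end{proof}

\begin{ex}
Take sources $1,2$ and sinks $b,c$, with an arrow from each source to each sink. Let both sources be children of both sinks. The schedule $1\prec2\prec c\prec b$ is admissible. Writing a thin module as its support, we obtain the maximal green sequence
\[
1,\quad 2,\quad 12c,\ 1c,\ 2c,\ c,\quad 12b,\ 1b,\ 2b,\ b.
\]
The thin module on all four vertices is not rigid, and its only cut is $S_c$.
\end{ex}

We will need to add some arrows to a marked quiver without changing the sequence.

\begin{lemma}\label{adding}
Let $Q$ be an acyclic quiver obtained from $Q^\circ$ by adding an arrow $\alpha\colon c\to y$. Let $\gamma=(B_1,\ldots,B_m)$ be a maximal green sequence of $Q^\circ$. Suppose that for some $s$ we have $(B_i)_c=0$ for $i\le s$ and $(B_i)_y=0$ for $i>s$. Then $\gamma$ is a maximal green sequence of $Q$, where $\alpha$ acts by zero on each term. The $\gamma$-cuts of a $KQ^\circ$-module are the same for both quivers.
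\end{lemma}

\begin{proof}
Let $M$ be a $KQ$-module, and let $(M^i)$ be the filtration of its restriction to $Q^\circ$. For $i\le s$ we have $(M^i)_c=0$, and for $i\geq s$ we have $(M^i)_y=M_y$. So every $M^i$ is stable under $\alpha$. Each factor vanishes at $c$ or at $y$, so $\alpha$ acts on it by zero. For the same reason $\alpha$ acts by zero on any self-extension of $B_i$, so $B_i$ remains rigid. The Hom-spaces between the terms are unchanged.
\end{proof}

\section{The quivers $Q_r$}\label{secquivers}

Fix $r\geq4$. Indices in this section are read modulo $6$. Take six disjoint sets $L_0,\ldots,L_5$, called \textit{layers}, with
\[
|L_0|=r,\qquad |L_3|=4,\qquad |L_1|=|L_2|=|L_4|=|L_5|=2,
\]
and six further vertices $z_0,\ldots,z_5$. We define a marked quiver $\Gamma_r$ on these $r+18$ vertices by specifying the children of each vertex.
\begin{itemize}
\item For $i=0,1,3,4$, the children of each vertex of $L_i$ are the two vertices of $L_{i+1}$.
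\item For $i=2,5$, each of the two vertices of $L_i$ has two children in $L_{i+1}$, and these two pairs of children are disjoint.
\item The children of $z_i$ are all the children of the vertices of $L_i$.
\end{itemize}
The vertices of $L_i\cup\{z_i\}$ are sources for $i$ even and sinks for $i$ odd. Each edge joins a source to a sink, and this determines the arrows. The vertices in the layers have $2(r+12)$ children in total, counted with repetition, and the vertices $z_i$ have $2+2+4+2+2+4=16$. So $\Gamma_r$ has $2r+40$ arrows.

\begin{definition}
The quiver $Q_r$ is obtained from $\Gamma_r$ by adding two arrows from $z_j$ to $z_{j-1}$ and two arrows from $z_j$ to $z_{j+1}$, for each odd $j$.
\end{definition}

This quiver is connected. It is acyclic, because every arrow goes forwards in the list
\[
L_0\cup L_2\cup L_4,\qquad \{z_1,z_3,z_5\},\qquad\{z_0,z_2,z_4\},\qquad L_1\cup L_3\cup L_5.
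\]

For each total order $\pi$ on $L_0$, consider the schedule
\begin{equation}\label{order}
L_0\prec z_0\prec L_2\prec z_2\prec z_1\prec L_1\prec L_4\prec z_4\prec z_5\prec L_5\prec z_3\prec L_3,
\end{equation}
in which $L_0$ is ordered by $\pi$ and the other layers are ordered in some fixed way.

\begin{prop}\label{sequences}
The schedule \eqref{order} is admissible for $\Gamma_r$. The sequence $\gamma_\pi$ given by \ref{existence} is a maximal green sequence of $Q_r$, and it has length $4r+222$.
\end{prop}

\begin{proof}
No $z_i$ has a parent, so an oriented $\mk$-cycle must meet all six layers. If $w$ comes before $L_4$ in \eqref{order}, then $A(w)$ is disjoint from $L_4$. For the remaining $w$, the set $A(w)$ is disjoint from $L_1$. Hence no $A(w)$ contains such a cycle.

The quivers $D(w)$ are described in the following table. In each row, all children of the last layer listed lie outside $A(w)$. The last column gives the number of subtrees containing $w$, summed over the vertices $w$ in that row.
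\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$w$ lies in & other vertices of $D(w)$ & subtrees\\ \hline
$L_0\cup\{z_0\}$ & $L_1$ & $4(r+1)$\\
$L_2\cup\{z_2\}$ & the children of $w$ in $L_3$ & $4+4+16$\\
$L_1\cup\{z_1\}$ & $L_2$ and $L_3$ & $3\cdot25$\\
$L_4\cup\{z_4\}$ & $L_5$ and its four children in $L_0$ & $3\cdot 25$\\
$L_5\cup\{z_5\}$ & the children of $w$ in $L_0$ & $4+4+16$\\
$L_3\cup\{z_3\}$ & $L_4$ & $5\cdot4$\\ \hline
\end{tabular}
\end{center}
In the third and fourth rows $D(w)$ is a binary tree with seven vertices, because the two children of $w$ have disjoint pairs of children. In the other rows it is a star with centre $w$. So the schedule is admissible, and the length of $\gamma_\pi$ is the sum $4r+222$ of the last column.

Since $z_i$ has no parent, it occurs in the support of a term of $\gamma_\pi$ only within its own block. In \eqref{order} we have $z_{j-1},z_{j+1}\prec z_j$ for each odd $j$. Therefore \ref{adding} applies in turn to each of the twelve additional arrows of $Q_r$.
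\end{proof}

\section{Polygonal deformations of maximal green sequences}\label{secdeform}

Let us recall the moves in \ref{conj} in terms of bricks (cf.\ \cite{HI, GW}). Let $A$ and $B$ be the simple objects of a wide subcategory of type $A_1\times A_1$ or $A_2$. In the first case, consecutive terms $(A,B)$ of a maximal green sequence are replaced by $(B,A)$. In the second case there is a non-split sequence $0\to A\to E\to B\to0$, and $(A,B)$ is replaced by $(B,E,A)$, or conversely. These are the \textit{elementary polygonal deformations}, across a square and a pentagon respectively.

Our argument applies to a larger class of moves.

\begin{definition}
Two maximal green sequences differ by a \textit{rigid move} if one is obtained from the other by replacing consecutive terms $B_{p+1},\ldots,B_q$, and every brick in the extension closure $\F_p\cap\T_q$ of these terms is rigid.
\end{definition}

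The two sequences then share the torsion pairs $(\T_i,\F_i)$ for $i\le p$ and for $i\geq q$, since these are determined by the common initial and final segments. An elementary polygonal deformation is a rigid move, because $\F_p\cap\T_q$ is the wide subcategory generated by $A$ and $B$.

\begin{lemma}\label{persist}
Suppose that $\gamma$ and $\gamma'$ differ by a rigid move. Let $M$ be a brick which is not rigid and which has exactly one $\gamma$-cut $N$. Then $N$ is a $\gamma'$-cut of $M$.
\end{lemma}

\begin{proof}
Let $(M^i)$ be the filtration given by $\gamma$, so that each $M^i$ is $0$, $N$ or $M$. If $M^i=N$ for some $i\le p$ or some $i\geq q$, we are done, since that torsion pair also belongs to $\gamma'$. Otherwise $M^p=0$ and $M^q=M$. Then $M\in\F_p\cap\T_q$, which contradicts the definition of a rigid move.
\end{proof}

The module $M$ may have further $\gamma'$-cuts, so this lemma cannot be iterated as it stands. The next lemma gives a condition which excludes them.

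By a \textit{square module} we mean the thin module on four vertices $u,u',b,b'$ whose full subquiver consists of the four arrows from $\{u,u'\}$ to $\{b,b'\}$. It is a brick, and it is not rigid.

\begin{lemma}\label{unique}
Let $M$ be a square module and let $\gamma$ be a maximal green sequence in which both $u$ and $u'$ come before both $b$ and $b'$ with respect to $<_\gamma$. Let $N$ be either $S_b$ or the thin module on $\{u,b,b'\}$. If $N$ is a $\gamma$-cut of $M$, then it is the only one.
\end{lemma}

\begin{proof}
Let $N=M^i$, and suppose that $N'=M^k$ is a different $\gamma$-cut.

Assume that $N$ is the thin module on $\{u,b,b'\}$. It is a maximal submodule, so $k<i$ and $N'$ is a nonzero proper submodule of $N$. Hence $N'$ has $S_b$ or $S_{b'}$ as a direct summand, and this summand lies in $\T_k\subseteq\T_i$. On the other hand $S_{u'}=M/N\in\F_i$. So $b<_\gamma u'$ or $b'<_\gamma u'$, a contradiction.

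Assume that $N=S_b$. Then $k>i$, and $M/N'$ is a nonzero proper quotient of the thin module on $\{u,u',b'\}$. Hence it has $S_u$ or $S_{u'}$ as a direct summand, and this summand lies in $\F_k\subseteq\F_i$. Since $S_b\in\T_i$, we get $b<_\gamma u$ or $b<_\gamma u'$, again a contradiction.
\end{proof}

We now return to $Q_r$. For $w\in L_i$, let $M(w)$ be the thin module on $w$, $z_i$ and the two children of $w$. These two vertices are also children of $z_i$, so $M(w)$ is a square module. It has a submodule $N(w)$ given by
\[
\big(N(w),\,M(w)/N(w)\big)=\begin{cases}(H_w,\,S_{z_i}) & \text{if $i$ is even,}\\ (S_{z_i},\,H_w) & \text{if $i$ is odd.}\end{cases}
\]

\begin{definition}
A maximal green sequence $\gamma$ of $Q_r$ is \textit{locked} if $N(w)$ is a $\gamma$-cut of $M(w)$ for every $w\in L_0\cup\cdots\cup L_5$.
\end{definition}

\begin{lemma}\label{inverted}
If $\gamma$ is locked, then $u<_\gamma b$ for every arrow $u\to b$ of $\Gamma_r$.
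\end{lemma}

\begin{proof}
Let $i$ be even and $u\in L_i$. For some $k$ we have $H_u\in\T_k$ and $S_{z_i}\in\F_k$. Since $S_u$ is a quotient of $H_u$, it follows that $u<_\gamma z_i$.

Let $j$ be odd and $b\in L_j$. For some $k$ we have $S_{z_j}\in\T_k$ and $H_b\in\F_k$. Since $S_b$ is a submodule of $H_b$, it follows that $z_j<_\gamma b$.

If $j=i\pm1$, there are two arrows from $z_j$ to $z_i$, so $z_i<_\gamma z_j$ by \ref{arrows}(1). Altogether,
\[
L_i<_\gamma z_i<_\gamma z_j<_\gamma L_j\qquad\text{for $i$ even and } j=i\pm1.
\]
Every arrow of $\Gamma_r$ goes from $L_i\cup\{z_i\}$ to $L_j\cup\{z_j\}$ for such a pair $i,j$.
\end{proof}

For distinct $a,a'\in L_0$, let $M(a,a')$ be the square module on $\{a,a'\}\cup L_1$. It contains both hooks $H_a$ and $H_{a'}$, and neither of them contains the other.

\begin{prop}\label{closed}
Suppose that $\gamma$ is locked and that $\gamma'$ differs from $\gamma$ by a rigid move. Then $\gamma'$ is locked. Furthermore, if $H_a$ is a $\gamma$-cut of $M(a,a')$, then it is also a $\gamma'$-cut.
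\end{prop}

\begin{proof}
All the arrows in the supports of $M(w)$ and $M(a,a')$ belong to $\Gamma_r$. By \ref{inverted}, these square modules satisfy the hypothesis of \ref{unique}. So $N(w)$ is the only $\gamma$-cut of $M(w)$, and if $H_a$ is a $\gamma$-cut of $M(a,a')$ then it is the only one. Both assertions now follow from \ref{persist}.
\end{proof}

\begin{lemma}\label{locked}
Each $\gamma_\pi$ is locked. If $a$ precedes $a'$ in $\pi$, then $H_a$ is a $\gamma_\pi$-cut of $M(a,a')$.
\end{lemma}

\begin{proof}
We use the last assertions of \ref{existence} and \ref{adding}. Let $w\in L_i$. If $i$ is even, then $w\prec z_i$ in \eqref{order}. At the end of the block of $w$, the module $G_w=H_w$ is torsion and $C_{z_i}=S_{z_i}$ is torsion-free. If $i$ is odd, then $z_i\prec w$. At the end of the block of $z_i$, the module $G_{z_i}=S_{z_i}$ is torsion and $C_w=H_w$ is torsion-free. In both cases $N(w)$ is a cut of $M(w)$.

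Finally, at the end of the block of $a$, the module $H_a$ is torsion and $M(a,a')/H_a=S_{a'}$ is torsion-free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $r!$ sequences $\gamma_\pi$ have the stated length by \ref{sequences}. Let $\gamma$ be obtained from $\gamma_\pi$ by a succession of rigid moves, for instance by polygonal deformations. By \ref{locked} and \ref{closed}, the sequence $\gamma$ is locked, and $H_a$ is a $\gamma$-cut of $M(a,a')$ whenever $a$ precedes $a'$ in $\pi$.

The cuts of a module are totally ordered, so $H_a$ and $H_{a'}$ cannot both be $\gamma$-cuts of $M(a,a')$. Hence $\gamma$ determines $\pi$, which proves (1).

By \ref{inverted} and \ref{arrows}(2), each of the $2r+40$ arrows of $\Gamma_r$ gives a two-dimensional term of $\gamma$. The $r+18$ simple modules are also terms. So $\gamma$ has length at least $3r+58$. On the other hand, let $\gamma_0$ be a list of the simple modules in which $S_v$ comes before $S_u$ for every arrow $u\to v$. This is a maximal green sequence of length $r+18$, which proves (2).

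It remains to compare the orders of \cite{GW}. The deformation order is generated by elementary polygonal deformations, so sequences which are comparable in it are polygonally equivalent. The summand order compares, by inclusion, the sets of indecomposable summands of the two-term silting complexes along the sequences.

Write $P_v$ for the indecomposable projective module at $v$. Each torsion class of $\gamma_0$ consists of all modules supported on a set $Z$ which is closed under arrows, and its silting complex is
\[
\bigoplus_{v\in Z}P_v\oplus\bigoplus_{v\notin Z}P_v[1].
\]
These summands occur in every maximal green sequence, at one of its two ends. So $\gamma_0$ and $\gamma_\pi$ are comparable in the summand order. By (2), they are not comparable in the deformation order.
\end{proof}

The failure passes to larger quivers. Recall that a full subquiver is \textit{convex} if it contains every oriented path between two of its vertices.

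\begin{cor}
Conjecture \ref{conj} fails for every acyclic quiver $Q$ which has some $Q_r$ as a convex full subquiver.
\end{cor}

\begin{proof}
Let $Z$ be the set of vertices outside $Q_r$ which can be reached from $Q_r$ by an oriented path. By convexity, both $Z$ and its union with $Q_r$ are closed under arrows. List the simple modules at $Z$, then the terms of $\gamma_\pi$, and then the remaining simple modules, ordering each group of simple modules as in $\gamma_0$. This is a maximal green sequence of $Q$, and it gives the same cuts as $\gamma_\pi$ on $KQ_r$-modules.

The proofs of \ref{inverted} and \ref{closed} involve only modules supported on $Q_r$, so they remain valid for $Q$. Hence every sequence polygonally equivalent to this one is locked. Such a sequence has a term which is not simple, so it is not a shortest sequence.
\end{proof}

\begin{remark}
We have not tried to minimise the number of vertices. The double arrows of $Q_r$ are needed in the proof of \ref{inverted}, and we do not know whether \ref{conj} holds for acyclic quivers without multiple arrows.
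\end{remark}

\end{document}
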